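\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\def\cG{{\mathcal G}}
\def\cM{{\mathcal M}}
\def\sE{{\mathscr E}}
\def\sF{{\mathscr F}}
\def\sL{{\mathscr L}}
\def\sN{{\mathscr N}}
\def\sO{{\mathscr O}}
\def\fm{{\mathfrak m}}
\def\vp{\varphi}
\def\res{\operatorname{res}}
\def\codim{\operatorname{codim}}
\def\rk{\operatorname{rank}}
\def\Alt{\operatorname{Alt}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Redundant equations for Brill-Noether loci]{Redundant equations for
rank-$2$ Brill-Noether loci with fixed determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

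\begin{abstract}
Extending work of Bertram, Feinberg and Mukai, Osserman proved that many
rank-$2$ Brill-Noether loci with fixed determinant are larger than a count of
their equations predicts. We give a short proof of his two dimension bounds,
for every curve, in every characteristic, and without stability hypotheses.
The residue theorem produces relations among the usual equations, and
evaluation at two points of the curve shows that these relations are
independent.
\end{abstract}

\maketitle

\section{Introduction}

Brill-Noether theory asks how many bundles on a curve carry a prescribed
number of sections, and the first estimate always comes from counting
equations. Let $C$ be a smooth projective curve of genus $g$, and let $\sL$ be
a line bundle of degree $d$. Write $\cG(2,\sL,k)$ for the stack of pairs
$(\sE,V)$, where $\sE$ has rank $2$ and determinant $\sL$, and
$V\subseteq H^0(C,\sE)$ has dimension $k$. The count shows that its components
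have dimension at least $\rho-g$, where
$$\rho=4g-3-k(k-d+2g-2).$$

When $\sL$ is the canonical bundle $\omega$, Bertram and Feinberg \cite{b-f}
and Mukai \cite{mu} found that this estimate can be raised by $\binom{k}{2}$.
Osserman extended their result to other determinants in Theorems 1.1 and 1.3
of \cite{os1}. Our purpose is to give a simpler proof of both theorems, which
read as follows. As in \cite{os1}, $\binom{a}{2}$ is understood to be $0$ for
$a<2$.

\begin{thm}[Osserman]\label{thm:twist}
Let $\Delta$ be an effective divisor of least degree such that
$h^1(C,\sL(-\Delta))\geq 1$, and let $\delta\geq 0$ be its degree. Then all
irreducible components of $\cG(2,\sL,k)$ have dimension at least
$$\rho-g+\binom{k-\delta}{2}.$$
In addition, $\dim (V\cap H^0(C,\sE(-\Delta)))\geq k-\delta$ for each point
$(\sE,V)$ of $\cG(2,\sL,k)$.
\end{thm}

\begin{thm}[Osserman]\label{thm:double}
If $h^1(C,\sL)\geq 2$, then all irreducible components of $\cG(2,\sL,k)$ have
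dimension at least
$$\rho-g+2\binom{k}{2}.$$
\end{thm}

The original proof of Theorem \ref{thm:double} has been shortened twice, and
the simplest version we know of in the literature has four steps. One puts two
symplectic forms on $H^0(C,\sE(D)/\sE(-D))$, and proves that they satisfy a
nondegeneracy condition for general $D$ of large degree (Lemmas 5.1 and 5.2 of
\cite{os1}). One computes the tangent spaces to the Grassmannian of subspaces
isotropic for both forms (Lemma 2.2 of \cite{os2}). One shows that the
nondegeneracy condition makes this Grassmannian smooth at the relevant point;
here Zhang replaced a long calculation with Jordan blocks by an argument with
normal forms and eigenspaces (Theorem 1.1 of \cite{zh}). Finally, one pulls
back an incidence correspondence between two such Grassmannians (Proposition
2.4 of \cite{os2}). For Theorem \ref{thm:twist} with $\delta>0$ we know only
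the original proof, which requires a separate stratification of the isotropic
Grassmannian of a degenerate form.

We work instead with the equations that give the bound $\rho-g$, and show
directly that some of them can be discarded. These equations say that $k$
sections $\sigma_1,\dots,\sigma_k$ of $\sE(D)$ have no poles. For each
$\vp:\sL\to\omega$ and each $i<j$, the residue theorem for
$\vp\cdot(\sigma_i\wedge\sigma_j)$ is a relation among them, and by Nakayama's
lemma each independent relation removes one equation. Independence for a
pencil of maps $\vp$ is Lemma \ref{lem:pencil}, whose proof amounts to
subtracting two identities. Theorem \ref{thm:twist} comes from the same
calculation and one parameter count. No isotropic Grassmannian, tangent space
or incidence correspondence is needed, and $D$ need not be general.

Several of the ingredients are borrowed. The use of residues of
$\vp\cdot(\sigma_i\wedge\sigma_j)$ comes from \cite{b-f}, \cite{mu} and
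\cite{os1}, and our proof of the last assertion of Theorem \ref{thm:twist} is
in substance Osserman's. The linear system in Lemma \ref{lem:pencil} appears
in Proposition 4.2 of \cite{zh}, where it governs the tangent space to a
multiply symplectic Grassmannian; Zhang shows that it has only the zero
solution for generically generated pairs on a Petri general curve. Our proof
of that lemma adapts the classical observation that the kernels of two
distinct members of a pencil of alternating forms are orthogonal for the whole
pencil (compare Appendix A of \cite{b-i}). Lastly, improving a dimension bound
by means of relations among obstructions is the idea behind Bloch's
semiregularity map \cite{bl}, and is closely related to the cosections of Kiem
and Li \cite{k-l}. None of the results of these papers is used in our proofs.

\section{Preliminaries}

The base field $F$ is algebraically closed, of any characteristic, and points
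are $F$-points; for other fields see Remark \ref{rem:fields}. Varieties are
reduced and irreducible. A matrix is alternating if it is skew-symmetric with
zero diagonal.

\begin{defn}
The stack $\cM(2,\sL)$ parametrizes rank-$2$ bundles $\sE$ on $C$ equipped
with an isomorphism $\det\sE\cong\sL$. The stack $\cG(2,\sL,k)$ parametrizes
in addition a $k$-dimensional space of sections. Over a base scheme, this
means a locally free subsheaf of rank $k$ of the pushforward of $\sE$, which
still injects into the pushforward after any base change.
\end{defn}

Both stacks are algebraic and locally of finite type, and $\cM(2,\sL)$ is
smooth of dimension $3g-3$. We write $\dim_x$ for the largest dimension of a
component through a point $x$. Every component contains a point lying on no
other component, so to prove the theorems it suffices to bound
$\dim_{(\sE,V)}\cG(2,\sL,k)$ from below at every point.

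Besides Riemann-Roch and Serre duality, we use three textbook facts.
\begin{itemize}
\item[(i)] The residues of a rational differential on $C$ sum to zero (Theorem
III.7.14.2 of \cite{ha}).
\item[(ii)] If $S$ is a variety, $\sF$ is a vector bundle on $C\times S$, and
$H^1(C,\sF_t)=0$ for some $t\in S$, then near $t$ the pushforward of $\sF$ to
$S$ is locally free of rank $\chi(\sF_t)$ and commutes with base change (\S
III.12 of \cite{ha}).
\item[(iii)] If $(R,\fm)$ is a Noetherian local ring and $I\subseteq\fm$ is
generated by $c$ elements, then $\dim R/I\geq \dim R-c$ (Krull's theorem). One
may take $c=\dim_{R/\fm} I/\fm I$ (Nakayama's lemma).
\end{itemize}

\section{Pencils of forms and isotropic tuples}

The relations among our equations will be parametrized by the image of the
following map.

\begin{notn}\label{notn:kappa}
Let $s_1,\dots,s_k$ be linearly independent sections of a rank-$2$ bundle
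$\sE$ on $C$, let $\sN$ be a line bundle, and let $W\subseteq H^0(C,\sN)$ be a
subspace. Write $\Alt_k(W)$ for the space of alternating $k\times k$ matrices
with entries in $W$, and define
$$\kappa_W:\Alt_k(W)\to H^0(C,\sE\otimes\sN)^{\oplus k},\qquad
\kappa_W(\psi)_i=\sum_{j=1}^k\psi_{ij}s_j.$$
\end{notn}

\begin{lem}\label{lem:pencil}
If $\dim W\leq 2$, then $\kappa_W$ is injective, and so has rank
$\binom{k}{2}\dim W$.
\end{lem}

\begin{proof}
For $\dim W\leq 1$ this is immediate from the independence of the $s_i$.
Otherwise $W$ has a basis $\vp,f\vp$, with $f$ a nonconstant rational
function. Write an element of the kernel as $(A+fB)\vp$, where $A$ and $B$ are
alternating matrices over $F$. Choose a nonempty open set $U\subseteq C$ on
which $f$ is regular and $\sE$ is trivialized, and for $P\in U$ let $s(P)$ be
the $k\times 2$ matrix with rows $s_i(P)$. We then have
$$(A+f(P)B)\,s(P)=0\qquad\text{for all }P\in U.$$
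This identity at $Q$, and its transpose at $P$, give
$$s(P)^T(A+f(Q)B)\,s(Q)=0,\qquad s(P)^T(A+f(P)B)\,s(Q)=0.$$
Subtracting, we get $(f(Q)-f(P))\,s(P)^TB\,s(Q)=0$. Since $U\times U$ is
irreducible and $f$ is nonconstant, $s(P)^TB\,s(Q)=0$ for all $P,Q\in U$. The
independence of the $s_i$ says exactly that the columns of the matrices
$s(P)$, for $P\in U$, span $F^k$. Hence $B=0$, and then $A\,s(P)=0$ for all
$P$ gives $A=0$.
\end{proof}

The second lemma is needed only for Theorem \ref{thm:twist}. Call a tuple of
vectors in a symplectic vector space \emph{isotropic} if its members are
pairwise orthogonal.

\begin{lem}\label{lem:tuples}
Let $H$ be a symplectic vector space of dimension $2\delta$, and let
$k\geq\delta$. Every isotropic $k$-tuple lies on a closed subvariety
$T\subseteq H^k$ of dimension $k\delta+\binom{\delta+1}{2}$ consisting of
isotropic tuples.
\end{lem}

\begin{proof}
Extend a basis of the span of the tuple to a symplectic basis. This identifies
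$H$ with $F^\delta\oplus F^\delta$, so that the form is
$\langle (v,w),(v',w')\rangle=v\cdot w'-w\cdot v'$ and the given vectors lie
in $F^\delta\oplus 0$. Let $T$ be the closure of the image of
$$(v_1,\dots,v_k,M)\mapsto\big((v_1,Mv_1),\dots,(v_k,Mv_k)\big),$$
where $v_i\in F^\delta$ and $M$ is a symmetric $\delta\times\delta$ matrix.
These tuples are isotropic, and the given one occurs with $M=0$. The map is
injective on the dense open set where the $v_i$ span $F^\delta$, so $T$ has
the stated dimension.
\end{proof}

\section{Local equations and dimension bounds}

We begin by writing out the standard equations for $\cG(2,\sL,k)$. Fix a point
$(\sE,V)$, a basis $s_1,\dots,s_k$ of $V$, and an effective divisor $\Delta$,
possibly zero. Put $\sN=\sL^{-1}\otimes\omega(\Delta)$. Let $D$ be a sum of
$n$ distinct points outside $\Delta$, with $n$ greater than the degree of
every line subbundle of $\sE\otimes\sN$. Thus
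\begin{equation}\label{eq:vanish}
H^0(C,\sE\otimes\sN(-D))=0.
\end{equation}
Since $\sE^*\cong\sE\otimes\sL^{-1}$, the space $H^1(C,\sE(D))$ is dual to
$H^0(C,\sE\otimes\sN(-D-\Delta))$, so it also vanishes.

Choose a smooth variety $S$ and a smooth morphism $S\to\cM(2,\sL)$ sending a
point $t_0$ to $\sE$. Let $\sF$ be the corresponding bundle on $C\times S$.
For each point $P$ of $D$ or $\Delta$, fix a local parameter $z$ and a local
generator $\ell$ of $\sL$ at $P$. Fix also a frame $e_1,e_2$ of $\sF$ near
$(P,t_0)$, scaled so that $e_1\wedge e_2=\ell$. After shrinking $S$ around
$t_0$, we may assume that each frame is defined along all of $\{P\}\times S$,
and, by (ii), that the spaces $H^0(C,\sF_t(D))$ form a vector bundle on $S$.
We use the frames to write local sections as vectors with two entries, so that
$\wedge$ becomes the $2\times 2$ determinant.

Let $X$ be the variety of tuples $(t,\sigma_1,\dots,\sigma_k)$, where $t\in S$
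and the $\sigma_i\in H^0(C,\sF_t(D))$ are linearly independent. It is open in
a vector bundle over $S$, it contains the point $x=(t_0,s_1,\dots,s_k)$, and
$$\dim X=\dim S+k(d+2n+2-2g).$$
At each $P\in D$, expand
$$\sigma_i=a_{i,P}\,z^{-1}+b_{i,P}+O(z).$$
Here $a_{i,P}$ and $b_{i,P}$ are pairs of regular functions on $X$, with
\begin{equation}\label{eq:at-x}
a_{i,P}(x)=0,\qquad b_{i,P}(x)=s_i(P).
\end{equation}
Let $Z\subseteq X$ be cut out by the $2nk$ entries of the $a_{i,P}$. This is
the locus where the $\sigma_i$ are sections of $\sF_t$, so $Z$ is the bundle
of bases of the universal space of sections over
$\cG(2,\sL,k)\times_{\cM(2,\sL)}S$. It is therefore smooth over
$\cG(2,\sL,k)$, of relative dimension $k^2+\dim S-(3g-3)$. Combining this with
the formula for $\dim X$ gives
\begin{equation}\label{eq:dim}
\dim_{(\sE,V)}\cG(2,\sL,k)=\rho-g+\dim_x Z-(\dim X-2nk).
\end{equation}
By (iii), the right side is at least $\rho-g$. The next proposition improves
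on this by discarding equations.

\begin{prop}\label{prop:main}
Let $W\subseteq H^0(C,\sN)$ be a subspace, and let $Y\subseteq X$ be a closed
subvariety containing $x$. Suppose that at every point of $Y$ we have
\begin{equation}\label{eq:hyp}
\sum_{P\in\Delta}\res_P\,\vp\cdot(\sigma_i\wedge\sigma_j)=0
\qquad\text{for all $\vp\in W$ and all $i,j$},
\end{equation}
the sum being over the support of $\Delta$. Then
$$\dim_{(\sE,V)}\cG(2,\sL,k)\geq\rho-g+\rk\kappa_W-\codim_X Y.$$
\end{prop}

\begin{proof}
Let $(R,\fm)$ be the local ring of $Y$ at $x$, and let $I\subseteq\fm$ be the
ideal generated by the $2nk$ entries of the $a_{i,P}$. For $\vp\in W$ and
$P\in D$, write $\vp\cdot\ell=(\vp(P)+\vp'(P)z+\cdots)\,dz$. Then in $R$ we
have
\begin{align*}
\res_P\,\vp\cdot(\sigma_i\wedge\sigma_j)
&=\vp(P)\,(a_{i,P}\wedge b_{j,P}-a_{j,P}\wedge b_{i,P})
+\vp'(P)\,a_{i,P}\wedge a_{j,P}\\
&\equiv\vp(P)\,\big(a_{i,P}\wedge s_j(P)-a_{j,P}\wedge s_i(P)\big)
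\pmod{\fm I},
\end{align*}
where the congruence follows from \eqref{eq:at-x}. The differential
$\vp\cdot(\sigma_i\wedge\sigma_j)$ has poles only on $D$ and $\Delta$. By the
residue theorem and \eqref{eq:hyp}, the sum of the left side over $P\in D$
vanishes at every point of $Y$, so it is zero in $R$.

Given $\psi\in\Alt_k(W)$, apply this with $\vp=\psi_{ij}$ and sum over $i<j$.
Because $\psi$ is alternating, the result is
$$\sum_{P\in D}\sum_{i=1}^k a_{i,P}\wedge
\Big(\sum_{j=1}^k\psi_{ij}(P)s_j(P)\Big)\equiv 0\pmod{\fm I}.$$
This is an $F$-linear relation among our $2nk$ generators of $I/\fm I$. Up to
order and sign, its coefficients are the coordinates of $\kappa_W(\psi)$ at
the points of $D$. Restriction to $D$ is injective on $H^0(C,\sE\otimes\sN)$
by \eqref{eq:vanish}, so as $\psi$ varies we obtain a space of relations of
dimension $\rk\kappa_W$. Hence $\dim_F I/\fm I\leq 2nk-\rk\kappa_W$, and (iii)
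gives
$$\dim_x Z\geq\dim R/I\geq\dim Y-2nk+\rk\kappa_W.$$
Substituting in \eqref{eq:dim} completes the proof.
\end{proof}

Both theorems now follow by choosing $W$ and $Y$.

\begin{proof}[Proof of Theorem \ref{thm:twist}]
By Serre duality there is a nonzero $\vp\in H^0(C,\sN)$. It does not vanish at
any point $P$ of $\Delta$, since otherwise it would be a section of
$\sL^{-1}\otimes\omega(\Delta-P)$, contrary to the minimality of $\delta$.
Write $\Delta=\sum m_PP$, and set
$$H=\bigoplus_{P\in\Delta}\big(F[z]/(z^{m_P})\big)^2,\qquad
\langle v,w\rangle=\sum_{P\in\Delta}\res_P\,(v_P\wedge w_P)\,\vp\cdot\ell.$$
The differential $\vp\cdot\ell$ has a pole of order exactly $m_P$ at $P$, so
this is a well-defined alternating form. It is nondegenerate: if $v_P$ has
order $j<m_P$, then $v$ pairs nontrivially with $z^{m_P-1-j}$ times one of the
two basis vectors at $P$. Thus $H$ is symplectic of dimension $2\delta$.

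The truncated Taylor expansions of the $\sigma_i$ along $\Delta$ define a
morphism $u=(u_1,\dots,u_k):X\to H^k$, with
\begin{equation}\label{eq:gram}
\langle u_i,u_j\rangle
=\sum_{P\in\Delta}\res_P\,\vp\cdot(\sigma_i\wedge\sigma_j).
\end{equation}
The differentials $\vp\cdot(s_i\wedge s_j)$ have poles only on $\Delta$, so
$u(x)$ is isotropic by the residue theorem. The image of $V$ in $H$ therefore
has dimension at most $\delta$. The kernel of $V\to H$ is
$V\cap H^0(C,\sE(-\Delta))$, which proves the last assertion of the theorem.

If $k<\delta$, the asserted dimension bound is $\rho-g$, which we already
have. Otherwise, let $T\subseteq H^k$ be the variety through $u(x)$ given by
Lemma \ref{lem:tuples}, and let $Y$ be an irreducible component of $u^{-1}(T)$
through $x$, with its reduced structure. We can identify $u^{-1}(T)$ with the
locus of $(y,\tau)\in X\times T$ satisfying the $2k\delta$ equations
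$u(y)=\tau$. By (iii),
$$\codim_XY\leq 2k\delta-\dim T=k\delta-\binom{\delta+1}{2}
=\binom{k}{2}-\binom{k-\delta}{2}.$$
Take $W=F\vp$. Then \eqref{eq:hyp} holds on $Y$ by \eqref{eq:gram}, and
$\rk\kappa_W=\binom{k}{2}$ by Lemma \ref{lem:pencil}. Proposition
\ref{prop:main} gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:double}]
Take $\Delta=0$ and $Y=X$, so that \eqref{eq:hyp} holds trivially. By Serre
duality, $H^0(C,\sN)$ contains a $2$-dimensional subspace $W$. Lemma
\ref{lem:pencil} gives $\rk\kappa_W=2\binom{k}{2}$, and Proposition
\ref{prop:main} gives the bound.
\end{proof}

\begin{rem}\label{rem:fields}
The minimality of $\delta$ was used only to find a section of $\sN$ with no
zero on $\Delta$. This property survives extension of the base field, as do
the dimensions of components and of spaces of sections. Both theorems
therefore hold for smooth, projective, geometrically integral curves over any
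field, and the last assertion of Theorem \ref{thm:twist} holds for pairs
defined over any extension field.
\end{rem}

\section{Further discussion}

Proposition \ref{prop:main} places no restriction on $\dim W$. Taking
$\Delta=0$ and $Y=X$, we obtain a bound for every determinant.

\begin{cor}\label{cor:rank}
Let $W=H^0(C,\sL^{-1}\otimes\omega)$. At every point $(\sE,V)$ we have
$$\dim_{(\sE,V)}\cG(2,\sL,k)\geq\rho-g+\rk\kappa_W.$$
\end{cor}

For injective $\kappa_W$, this can also be obtained by combining Proposition
2.4 of \cite{os2} with Proposition 4.2 of \cite{zh}. Injectivity can fail once
$\dim W=3$, as Zhang shows in Lemma 5.1 of \cite{zh}, and Osserman anticipated
in \S 6 of \cite{os1} that larger values of $h^1(C,\sL)$ would call for
hypotheses on the bundle. The following instance shows that the analogue of
Theorem \ref{thm:double} with $3$ in place of $2$ is false, and that Corollary
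\ref{cor:rank} can be sharp even when $\kappa_W$ has a kernel.

\begin{ex}
Let $C=\mathbb{P}^1$, $\sL=\sO(-4)$ and $k=3$, so that $h^1(C,\sL)=3$ and
$\rho-g=-18$. The open substack of $\cG(2,\sL,3)$ on which $h^0(C,\sE)=3$ has
a single point, given by $\sE=\sO(2)\oplus\sO(-6)$. The automorphisms of $\sE$
with determinant $1$ form a group of dimension $1+h^0(\sO(8))=10$. This
substack therefore has dimension $-10$, whereas $\rho-g+3\binom{3}{2}=-9$.

Here $V$ and $W$ are both $H^0(\sO(2))$. Under the usual identification of
$\Alt_3(W)$ with $W^3$, the map $\kappa_W$ is the cross product with
$(s_1,s_2,s_3)$. An element of its kernel is a multiple of $(s_1,s_2,s_3)$ by
a rational function, and this function is constant because the $s_i$ have no
common zero. Thus $\rk\kappa_W=8$, and Corollary \ref{cor:rank} gives exactly
$-10$.
\end{ex}

\end{document}
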